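\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A short proof of global Strichartz estimates]
{A short proof of the global Strichartz estimates exterior to a
nontrapping obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that local Strichartz estimates for the Dirichlet
wave equation outside a nontrapping obstacle imply global ones in every
dimension $n\ge3$. The auxiliary estimates in Minkowski space all follow
from one lemma, which is proved by cutting space-time into shells along
forward light cones. The argument needs no weighted energy estimate, no
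space-time Fourier transform and no Christ--Kiselev lemma, and it allows
the time exponent $2$ for the solution or for the forcing term.
\end{abstract}

\maketitle

\section{Introduction}

Our aim in this note is to simplify the proof that, outside a
nontrapping obstacle, Strichartz estimates on a unit time interval imply
the same estimates for all time. The result is due to Smith and Sogge
\cite{SS1} in odd dimensions, and to Metcalfe \cite{M} and,
independently, Burq \cite{B} in even dimensions.

Let $n\ge 3$, and let $\K\subset\{|x|<R\}$ be a compact set with smooth
boundary. We assume that $\Omega=\R^n\setminus\K$ is nontrapping: the
generalized geodesics that stay in $\{|x|\le R\}$ have bounded length.
Consider the problem
\begin{equation}\label{eq}
\begin{cases}
\Box u=(\partial_t^2-\Delta)u=F, & (t,x)\in\R\times\Omega,\\
u(0,\cdot)=f,\quad \partial_tu(0,\cdot)=g,\\
u(t,x)=0, & x\in\partial\Omega .
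\end{cases}
\end{equation}
We write $u[t]=(u(t,\cdot),\partial_tu(t,\cdot))$, and we use the Hilbert
spaces
\[
\cH^\gamma_D=\dot H^\gamma_D(\Omega)\times\dot H^{\gamma-1}_D(\Omega),
\qquad
\cH^\gamma=\dot H^\gamma(\R^n)\times\dot H^{\gamma-1}(\R^n).
\]
Following \cite{SS1,M}, exponents $1\le r,s\le2\le p,q\le\infty$ and
$\gamma$ are called \emph{admissible} when both of the next two
statements are true.

\medskip
\noindent{\bf Local Strichartz estimates.} {\it If $f$, $g$ and $F$ are
supported in $\{|x|\le R\}$, then}
\begin{equation}\label{loc}
\|u\|_{L^p_tL^q_x([0,1]\times\Omega)}
+\sup_{0\le t\le1}\|u[t]\|_{\cH^\gamma_D}
\le C\bigl(\|u[0]\|_{\cH^\gamma_D}
+\|F\|_{L^r_tL^s_x([0,1]\times\Omega)}\bigr).
\end{equation}

\noindent{\bf Global Minkowski Strichartz estimates.} {\it If $\Box w=F$
on $\R^{1+n}$, then}
\begin{equation}\label{mink}
\|w\|_{L^p_tL^q_x(\R^{1+n})}+\sup_t\|w[t]\|_{\cH^\gamma}
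\le C\bigl(\|w[0]\|_{\cH^\gamma}+\|F\|_{L^r_tL^s_x(\R^{1+n})}\bigr).
\end{equation}

In \cite{SS1,M} the estimate \eqref{loc} is written with inhomogeneous
Sobolev norms. This makes no difference, as every function in it is
supported in $\{|x|\le R+1\}$. For strictly convex obstacles, a range of
admissible exponents, including the conformal ones, is provided by
\cite{SS,SS1}.

By a \emph{free wave} we mean a solution of $\Box z=0$ on $\R^{1+n}$. For
$2\le p,q\le\infty$, we call $(p,q,\gamma)$ a \emph{Strichartz triple} if
$\|z\|_{L^p_tL^q_x}\le C\|z[0]\|_{\cH^\gamma}$ for all free waves.
Scaling and Knapp's example (see \cite{KT}) show that such a triple
satisfies
\begin{equation}\label{knapp}
\gamma=n\Bigl(\frac12-\frac1q\Bigr)-\frac1p,\qquad
\frac2p\le(n-1)\Bigl(\frac12-\frac1q\Bigr).
\end{equation}
In particular, it has $\gamma\ge0$.

We shall prove the following.

\begin{theorem}\label{main}
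Let $n\ge3$ and let $p,q,r,s,\gamma$ be admissible. Then the solution of
\eqref{eq} satisfies
\[
\|u\|_{L^p_tL^q_x(\R\times\Omega)}\le
C\bigl(\|f\|_{\dot H^\gamma_D(\Omega)}+\|g\|_{\dot H^{\gamma-1}_D(\Omega)}
+\|F\|_{L^r_tL^s_x(\R\times\Omega)}\bigr).
\]
\end{theorem}

This is the main theorem of \cite{M}, where it is also assumed that $r<2$
and $\gamma\le(n-1)/2$. We do not need the first assumption, and the
second is automatic by Lemma~\ref{triples}. When $\K$ is empty the theorem
is contained in \eqref{mink}, so we suppose from now on that it is not.

We keep the cutoff scheme of Smith and Sogge. It calls for three facts
about Minkowski space, where ``local'' refers to a fixed ball in $x$:
\begin{itemize}
\item[(A)] a local source in $L^2_t\dot H^{\gamma-1}$ produces a wave in
$L^p_tL^q_x$;
\item[(B)] a source in $L^r_tL^s_x$ produces a wave that is locally in
$L^2_t\dot H^\gamma$;
\item[(C)] data in $\cH^\gamma$ produce a wave that is locally in
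$L^2_t\dot H^\gamma$.
\end{itemize}
In \cite{M} each has its own argument. The role of (A) is played by a
weighted Strichartz estimate, obtained from the conformal energy identity,
bounds on the fundamental solution, interpolation and elliptic regularity.
Fact (B) comes from a space-time Fourier computation and the
Christ--Kiselev lemma \cite{CK}, and (C) is the Fourier-analytic Lemma~2.2
of \cite{SS1}. Burq \cite{B}, and Hidano, Metcalfe, Smith, Sogge and Zhou
\cite{HMSSZ}, combine (C) with two applications of the Christ--Kiselev
lemma, and for this reason they require $p>2$. Metcalfe and Tataru
\cite{MT} treat variable coefficients by means of an outgoing parametrix.

Here only (A) is proved directly. A wave emitted from a ball at time
$\tau$ has norm $O(\la k-\tau\ra^{-3/2})$ on the shell
$k\le t-|x|<k+1$, and these bounds can be summed. Then (B) is the dual of
(A), and (C) follows from the case $L^1_tL^2_x$ of (B).

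Several of the ideas are borrowed. Square summation over shells is how
\cite{SS1} exploits the sharp Huygens principle in odd dimensions. The
pointwise bound that we use inside the cone appears, for $L^2$ data, in
\cite[\S3]{M}. Changing the Sobolev index in local energy estimates by
duality and interpolation is done in \cite{B,HMSSZ}, and the duality
between estimates of types (A) and (B) is used in \cite{SSW}. Switching a
wave on slowly, as in Lemma~\ref{data}, is a standard device. Our
contribution is the observation that the pointwise bound, measured one
shell at a time, is enough for (A), and that (A) gives the other two facts.

Section~2 fixes the range of $\gamma$ and recalls local energy decay, which
is the one deep result that we quote and is quoted in \cite{M} as well.
Section~3 proves (A), and Section~4 deduces (B) and (C). The proof of
Theorem~\ref{main} is in Section~5. Throughout, $\la t\ra=(1+t^2)^{1/2}$,
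cutoff functions are real, and constants may depend on $\Omega$, the
exponents and the cutoffs.

\section{Sobolev Spaces and Energy Decay}

We first check that only Sobolev indices between $-1$ and $1$ can occur.

\begin{lemma}\label{triples}
If $p,q,r,s,\gamma$ are admissible, then $(p,q,\gamma)$ and
$(r',s',1-\gamma)$ are Strichartz triples. Consequently $0\le\gamma\le1$.
\end{lemma}

\begin{proof}
For the first triple, take $F=0$ in \eqref{mink}. For the second, let $z$
be a free wave, and let $w$ solve $\Box w=F\in C_c^\infty((0,T)\times\R^n)$
with $w[0]=0$. Green's identity, conservation of
$\|z[t]\|_{\cH^{1-\gamma}}$ and \eqref{mink} give
\[
\Bigl|\iint zF\,dx\,dt\Bigr|
=\Bigl|\int_{t=T}(z\,\partial_tw-w\,\partial_tz)\,dx\Bigr|
\le C\|z[0]\|_{\cH^{1-\gamma}}\|F\|_{L^r_tL^s_x}.
\]
This bounds $z$ in $L^{r'}_tL^{s'}_x$ for $t>0$, and $t<0$ is symmetric.
By \eqref{knapp}, both $\gamma$ and $1-\gamma$ are nonnegative.
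\end{proof}

For $|\sigma|\le1$, the space $\dot H^\sigma_D(\Omega)$ is the completion
of $C_c^\infty(\Omega)$ in the norm
$\|(-\Delta_D)^{\sigma/2}f\|_{L^2(\Omega)}$, where $\Delta_D$ is the
Dirichlet Laplacian. This agrees with the definition by cutoffs used in
\cite{SS1,M}; see \cite[\S2]{B}. These spaces form an interpolation scale,
and $\dot H^{-\sigma}_D$ is the dual of $\dot H^\sigma_D$.

Let $\psi,\chi\in C_c^\infty(\R^n)$, with $\chi=1$ near $\K$. We use the
following standard facts without further mention. Multiplication by $\psi$
is bounded on $\dot H^\sigma_D(\Omega)$ and on $\dot H^\sigma(\R^n)$.
Multiplication by $1-\chi$ maps each of these spaces into the other. For
$0\le\gamma\le1$, the commutator $[\Delta,\chi]$ maps either version of
$\dot H^\gamma$ into either version of $\dot H^{\gamma-1}$. All three follow
from Hardy's inequality at index $1$, by duality and interpolation.

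The nontrapping hypothesis enters only through the next statement.

\medskip
\noindent{\bf Local energy decay.} {\it Let $\rho>R$. If $u$ solves
\eqref{eq} with $F=0$ and with $f,g$ supported in $\{|x|\le\rho\}$, then}
\begin{equation}\label{led}
\|\nabla_{t,x}u(t,\cdot)\|_{L^2(\Omega\cap\{|x|\le\rho\})}
\le C_\rho\la t\ra^{-3/2}\|u[0]\|_{\cH^1_D}.
\end{equation}
The known rate is at least $\la t\ra^{-n/2}$ for every $n\ge3$. See Melrose
\cite{Mel} and Ralston \cite{Ral}, and the account in \cite[\S1]{HMSSZ}.

Let $U(t)$ be the map $u[0]\mapsto u[t]$ for \eqref{eq} with $F=0$.

\begin{lemma}\label{decay}
If $\psi\in C_c^\infty(\R^n)$ and $0\le\gamma\le1$, then
$\|\psi U(t)\psi\|_{\cH^\gamma_D\to\cH^\gamma_D}\le C\la t\ra^{-3/2}$.
\end{lemma}

\begin{proof}
For $\gamma=1$ this follows from \eqref{led} and Poincar\'e's inequality,
which applies because $u$ vanishes on $\partial\Omega\ne\emptyset$. The form
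$\int_\Omega(f_1g_2-g_1f_2)\,dx$ identifies $\cH^0_D$ with the dual of
$\cH^1_D$ and is preserved by $U(t)$. The transpose of $\psi U(t)\psi$ is
therefore $\psi U(-t)\psi$, which gives the case $\gamma=0$. The remaining
cases follow by interpolation.
\end{proof}

\section{Minkowski Estimates on Shells}

On $\R^n$, set $S(t)=\sin(t\sqrt{-\Delta})/\sqrt{-\Delta}$ for $t>0$ and
$S(t)=0$ for $t\le0$. The forward solution of $\Box w=G$ is then
\[
EG(t)=\int_\R S(t-\tau)G(\tau)\,d\tau .
\]
The operator $S(t)$ is convolution with a distribution $\Phi(t,\cdot)$
supported in $\{|x|\le t\}$, and
\begin{equation}\label{kernel}
\Phi(t,x)=c_n\,(t^2-|x|^2)^{-(n-1)/2}\quad\text{for }|x|<t,
\end{equation}
where $c_n=0$ if $n\ge3$ is odd; see \cite[\S6.2]{H}.

\begin{lemma}\label{shell}
Let $(p,q,\sigma)$ be a Strichartz triple with $\sigma\le1$. If $G$ is
supported in $\R\times\{|x|\le\rho\}$, then
\[
\|EG\|_{L^p_tL^q_x(\R^{1+n})}\le C_\rho\|G\|_{L^2_t\dot H^{\sigma-1}}.
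\]
\end{lemma}

\begin{proof}
We may assume that $\rho\ge1$. For $a\in\R$, let
\[
\Sigma_a=\{(t,x)\in\R^{1+n}: a\le t-|x|<a+1\}.
\]
We claim that, for $g$ supported in $\{|x|\le\rho\}$,
\begin{equation}\label{one}
\|S(t)g\|_{L^p_tL^q_x(\Sigma_a)}
\le C\la a\ra^{-3/2}\|g\|_{\dot H^{\sigma-1}}.
\end{equation}
For $a\le-\rho-1$ the left side is zero, by finite propagation speed. For
$-\rho-1<a<4\rho$, the claim holds because $(p,q,\sigma)$ is a Strichartz
triple.

Suppose that $a\ge4\rho$. If $(t,x)\in\Sigma_a$ and $|y|\le2\rho$, then
$t-|x-y|\ge a/2$. By \eqref{kernel}, $\Phi(t,x-y)$ and its $y$-gradient are
therefore bounded by $C|c_n|(at)^{-(n-1)/2}$. Fix
$\phi\in C_c^\infty(\{|y|<2\rho\})$ equal to $1$ near $\{|y|\le\rho\}$.
Since $0\le\sigma\le1$,
\[
|S(t)g(x)|\le\|g\|_{H^{-1}}\|\phi\,\Phi(t,x-\cdot)\|_{H^1}
\le C|c_n|(at)^{-(n-1)/2}\|g\|_{\dot H^{\sigma-1}}.
\]
The slice of $\Sigma_a$ at time $t$ is empty for $t<1$, and otherwise has
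measure at most $Ct^{n-1}$. By \eqref{knapp}, the $L^q_x$ norm of $S(t)g$
on that slice is at most
\[
C|c_n|\,a^{-\frac{n-1}2}\,t^{-(n-1)(\frac12-\frac1q)}
\|g\|_{\dot H^{\sigma-1}}
\le C|c_n|\,a^{-\frac{n-1}2}\,t^{-2/p}\|g\|_{\dot H^{\sigma-1}}.
\]
Now $t^{-2/p}\in L^p(1,\infty)$. Moreover $c_3=0$, while $(n-1)/2\ge3/2$ for
$n\ge4$. This proves \eqref{one}.

Translation by $-\tau$ in time carries $\Sigma_k$ to $\Sigma_{k-\tau}$. So
\eqref{one} and the inequalities of Minkowski and Schwarz yield
\[
\|EG\|^2_{L^p_tL^q_x(\Sigma_k)}
\le C\Bigl(\int\frac{\|G(\tau)\|_{\dot H^{\sigma-1}}}
{\la k-\tau\ra^{3/2}}\,d\tau\Bigr)^2
\le C\int\frac{\|G(\tau)\|^2_{\dot H^{\sigma-1}}}
{\la k-\tau\ra^{3/2}}\,d\tau .
\]
The shells $\Sigma_k$, $k\in\Z$, partition $\R^{1+n}$. As $p,q\ge2$, we may
apply the triangle inequality in $L^{p/2}_tL^{q/2}_x$ to
$|EG|^2=\sum_k\mathbf 1_{\Sigma_k}|EG|^2$, and we obtain
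\[
\|EG\|^2_{L^p_tL^q_x}\le\sum_{k\in\Z}\|EG\|^2_{L^p_tL^q_x(\Sigma_k)}
\le C\int\|G(\tau)\|^2_{\dot H^{\sigma-1}}\,d\tau. \qedhere
\]
\end{proof}

\section{Local Energy Estimates in Minkowski Space}

We now draw two consequences of Lemma~\ref{shell}. In both,
$0\le\gamma\le1$ and $\psi\in C_c^\infty(\R^n)$ is arbitrary.

\begin{lemma}\label{force}
If $(r',s',1-\gamma)$ is a Strichartz triple, then
$\|\psi EF\|_{L^2_t\dot H^\gamma}\le C\|F\|_{L^r_tL^s_x}$.
\end{lemma}

\begin{proof}
The transpose $E'$ of $E$ is the backward solution operator. By time
reversal it also satisfies Lemma~\ref{shell}, which we use with the triple
$(r',s',1-\gamma)$. For $G\in C_c^\infty(\R^{1+n})$ this gives
\[
\Bigl|\iint G\,\psi EF\,dx\,dt\Bigr|
=\Bigl|\iint F\,E'(\psi G)\,dx\,dt\Bigr|
\le C\|F\|_{L^r_tL^s_x}\|G\|_{L^2_t\dot H^{-\gamma}}. \qedhere
\]
\end{proof}

\begin{lemma}\label{data}
Every free wave $z$ satisfies
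$\|\psi z\|_{L^2(\R_+;\dot H^\gamma)}\le C\|z[0]\|_{\cH^\gamma}$.
\end{lemma}

\begin{proof}
By density, we may assume that the data have Fourier transforms in
$C_c^\infty(\R^n\setminus\{0\})$. Take $\theta\in C^\infty(\R)$ with
$\theta=0$ on $(-\infty,-1]$ and $\theta=1$ on $[0,\infty)$. For $T>0$ we
have $\theta(t/T)z=EF_T$, where
\[
F_T=2T^{-1}\theta'(t/T)\,\partial_tz+T^{-2}\theta''(t/T)\,z .
\]
Conservation of the $\cH^1$ and $\cH^0$ norms shows that
\[
\|F_T\|_{L^1_tL^2_x}\le C\|z[0]\|_{\cH^1}+CT^{-1}\|z[0]\|_{\cH^0},
\]
and also that $(\infty,2,0)$ is a Strichartz triple. Applying
Lemma~\ref{force} with $(r,s,\gamma)=(1,2,1)$ and letting $T\to\infty$
proves the case $\gamma=1$.

For $\gamma=0$, write $z=\sum_j\partial_jz_j$, where the free waves
$z_j=\partial_j\Delta^{-1}z$ satisfy
$\|z_j[0]\|_{\cH^1}\le\|z[0]\|_{\cH^0}$. Then apply the case $\gamma=1$ to
each $z_j$, with a cutoff equal to $1$ near the support of $\psi$.
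Interpolation finishes the proof.
\end{proof}

\section{Global Estimates in the Exterior Domain}

Fix admissible exponents, so that $0\le\gamma\le1$. Choose $R_0<R$ with
$\K\subset\{|x|<R_0\}$, and choose $\psi\in C_c^\infty(\R^n)$ equal to $1$
near $\{|x|\le R+1\}$. By time reversal we need only consider $t\ge0$. Let
$I_k=[k,k+1]$.

Suppose that $w$ is a Dirichlet solution of $\Box w=F+G$ on
$I_k\times\Omega$, with $w[k]$, $F$ and $G$ supported in $\{|x|\le R\}$.
Then \eqref{loc} and Duhamel's formula give
\begin{multline}\label{duh}
\|w\|_{L^p_tL^q_x(I_k\times\Omega)}+\sup_{t\in I_k}\|w[t]\|_{\cH^\gamma_D}\\
\le C\bigl(\|w[k]\|_{\cH^\gamma_D}+\|F\|_{L^r_tL^s_x(I_k\times\Omega)}
+\|G\|_{L^2(I_k;\dot H^{\gamma-1}_D)}\bigr).
\end{multline}
We treat data and sources near the obstacle first.

\begin{lemma}\label{compact}
Let $v$ be a Dirichlet solution of $\Box v=F+G$ on $\R_+\times\Omega$, with
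$v[0]$, $F$ and $G$ supported in $\{|x|\le R_0\}$. Then
\[
\|v\|_{L^p_tL^q_x(\R_+\times\Omega)}\le
C\bigl(\|v[0]\|_{\cH^\gamma_D}+\|F\|_{L^r_tL^s_x(\R_+\times\Omega)}
+\|G\|_{L^2(\R_+;\dot H^{\gamma-1}_D)}\bigr).
\]
\end{lemma}

\begin{proof}
Let $N$ be the sum of the three norms on the right. For $j\ge0$, put
\[
a_j=\delta_{j0}\|v[0]\|_{\cH^\gamma_D}+\|F\|_{L^r_tL^s_x(I_j\times\Omega)}
+\|G\|_{L^2(I_j;\dot H^{\gamma-1}_D)},\qquad
e_j=\sup_{t\in I_j}\|\psi v[t]\|_{\cH^\gamma_D}.
\]
Since $r\le2$, we have $\|a\|_{\ell^2}\le CN$.

Write $v=\sum_{j\ge0}v_j$, where $v_j$ is the Dirichlet solution with
source $\mathbf 1_{I_j}(t)(F+G)$, with data $v[0]$ if $j=0$ and zero data
otherwise. Thus $v_j$ vanishes for $t<j$. For $t\in I_j$, the pair $v_j[t]$
is supported in $\{|x|\le R+1\}$ and has norm at most $Ca_j$, by
\eqref{duh}. For $t\ge j+1$ we therefore have
$v_j[t]=U(t-j-1)\psi v_j[j+1]$. Lemma~\ref{decay} and Young's inequality now
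give
\begin{equation}\label{young}
e_k\le C\sum_{j\le k}\la k-j\ra^{-3/2}a_j,
\qquad\text{and hence}\qquad \|e\|_{\ell^2}\le CN .
\end{equation}

Take $\beta\in C_c^\infty(\{|x|<R\})$ equal to $1$ near $\{|x|\le R_0\}$.
Set $H=[\Delta,\beta]v=[\Delta,\beta](\psi v)$ for $t\ge0$, and $H=0$ for
$t<0$. For $t\in I_k$, the norm of $H(t)$ is at most $Ce_k$, both in
$\dot H^{\gamma-1}_D(\Omega)$ and in $\dot H^{\gamma-1}(\R^n)$. Moreover,
\[
\Box(\beta v)=F+G-H,\qquad \Box\bigl((1-\beta)v\bigr)=H .
\]
By \eqref{duh}, $\|\beta v\|_{L^p_tL^q_x(I_k\times\Omega)}\le C(a_k+e_k)$.
Since $\ell^2\subset\ell^p$, it follows from \eqref{young} that
$\|\beta v\|_{L^p_tL^q_x}\le CN$. The function $(1-\beta)v$ vanishes near
$\K$ and has zero data, so it equals $EH$. By Lemma~\ref{shell} and
\eqref{young},
\[
\|(1-\beta)v\|_{L^p_tL^q_x}\le C\|H\|_{L^2_t\dot H^{\gamma-1}}
\le C\|e\|_{\ell^2}\le CN. \qedhere
\]
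\end{proof}

It remains to remove the support condition.

\begin{proof}[Proof of Theorem~\ref{main}]
By density we may take $f,g\in C_c^\infty(\Omega)$ and
$F\in C_c^\infty((0,\infty)\times\Omega)$, and we extend them by zero
across $\K$. Let $N=\|u[0]\|_{\cH^\gamma_D}+\|F\|_{L^r_tL^s_x}$.

Fix $\chi\in C_c^\infty(\{|x|<R_0\})$ equal to $1$ near $\K$. Let $z$ be
the free wave with $z[0]=(1-\chi)u[0]$, and put $w=z+EF$. Then $\Box w=F$
on $\R^{1+n}$ and $\|w[0]\|_{\cH^\gamma}\le CN$. By \eqref{mink} and
Lemmas~\ref{triples}, \ref{force} and \ref{data},
\begin{equation}\label{w}
\|w\|_{L^p_tL^q_x}+\|\psi w\|_{L^2(\R_+;\dot H^\gamma)}\le CN .
\end{equation}
The difference $v=u-(1-\chi)w$ satisfies the Dirichlet condition, and
\[
\Box v=\chi F-[\Delta,\chi](\psi w),\qquad v[0]=\chi(2-\chi)\,u[0].
\]
The data and both source terms are supported in $\{|x|\le R_0\}$. By
\eqref{w}, the commutator term has norm at most $CN$ in
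$L^2(\R_+;\dot H^{\gamma-1}_D)$. Lemma~\ref{compact} therefore gives
$\|v\|_{L^p_tL^q_x(\R_+\times\Omega)}\le CN$. Together with \eqref{w}, this
is the required bound for $u=v+(1-\chi)w$.
\end{proof}

\end{document}
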